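# A short proof of Neretin's formula for the canonical cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin computed the canonical cocycle of the highest weight representations of $\mathrm{Diff}(S^1)$ and of the semigroup of annuli, using Gaussian operators in Fock space. We prove his formula for all $(h,c)\in\mathbb C^2$ at once by differentiating the welding equation. The computation uses only the Virasoro relations, the chain rule and Cauchy's theorem.

## 1. Introduction

Let $N$ be the projective representation of the semigroup of annuli that integrates the irreducible Virasoro module $L(h,c)$. Scale each operator so that its highest weight matrix coefficient is $1$. Then $N(R)N(P)=\varkappa(R,P)N(RP)$, and $\varkappa$ is called the *canonical cocycle*. Neretin's theorem [N1, Theorem 1.1] says that $\varkappa=\exp(h\lambda+c\mu)$ for two explicit contour integrals $\lambda$ and $\mu$.

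**Previous work.** The only proof of the full theorem that I know is Neretin's, sketched in [N2] and corrected and detailed in [N1]. It uses:

1. an explicit model of $N$ by Gaussian operators built from Grunsky matrices;
2. the product formula for Gaussian operators;
3. a tensor product argument that eliminates a Fredholm determinant;
4. Berezin's formula for the Weil representation, to invert two operator blocks;
5. analytic continuation in $(h,c)$.

Alekseev, Shatashvili and Takhtajan [AST] study the Fock space cocycle of $\mathrm{Diff}(S^1)$, also through Berezin's formalism.

Infinitesimal methods have been used for related quantities by Bauer and Bernard [BB, §7] and by Fewster and Hollands [FH]. They lead to Schwarzian derivatives integrated along a family of conformal maps. The idea of differentiating along such a family comes from these works.

**What is new.** We prove the full theorem with none of the ingredients 1–5, and with no model of the representation. The derivative of the welding equation splits a deformation into two vector fields, each of which acts by a scalar. This gives $\dot\varkappa/\varkappa$, and one integration by parts identifies it with $h\dot\lambda+c\dot\mu$.

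The two lemmas of Section 3 are standard in Segal's approach to conformal field theory [S], and we prove them in full. The variation of $\mu$ is analogous to that of the universal Liouville action [TT]. We take as given only the objects that occur in the statement, namely conformal welding and the representation $N$.

## 2. Setting and statement

### Notation

Let $D_+=\{|z|\le1\}$ and $D_-=\{|z|\ge 1\}\cup\{\infty\}$. Holomorphic functions on closed domains are assumed smooth up to the boundary, and *univalent* means a holomorphic embedding. A *curve* is a smooth counterclockwise embedding $f:S^1\to\mathbb C$.

A prime denotes the complex derivative, or $d/dz$ along $S^1$. A dot denotes $d/dt$. If $\phi(\zeta)=k\zeta+O(1)$ at infinity, we write $\phi'(\infty)=k$. Put
$$
\oint\phi=\frac1{2\pi i}\int_{S^1}\phi\,dz,\qquad
\oint_f\phi=\oint(\phi\circ f)f',\qquad
\{\phi,\psi\}=\oint\phi\,\psi' .
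$$
The bracket is skew-symmetric and kills constants. The Schwarzian derivative is $Sf=(f''/f')'-\frac12(f''/f')^2$.

### Annuli

An element $[a,b]$ of the semigroup $\Gamma$ is given by a curve $a$ lying strictly inside a curve $b$. We identify $[a,b]$ with $[\phi\circ a,\phi\circ b]$ when $\phi$ is univalent on the annulus between the curves. The product $[a,b][a_1,b_1]$ glues $b(z)$ to $a_1(z)$.

A pair of curves with the same image represents $a^{-1}\circ b\in\mathrm{Diff}(S^1)$, the group of orientation preserving diffeomorphisms. In $\overline\Gamma=\Gamma\cup\mathrm{Diff}(S^1)$ we therefore have
$$
[a\circ\gamma,b]=\gamma^{-1}[a,b],\qquad [a,b\circ\gamma]=[a,b]\gamma. \tag{1}
$$

Every element of $\overline\Gamma$ has a *standard form* $[p_+,p_-]$, with $p_\pm$ univalent on $D_\pm$, $p_+(0)=0$ and $p_-(\infty)=\infty$. It is unique up to a common constant factor.

Let $R=[r_+,r]$ and $P=[p,p_-]$ be in standard form. Conformal welding gives unique univalent maps $F$, defined inside $r$, and $G$, defined outside $p$, such that
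$$
w:=F\circ r=G\circ p\ \text{ on }S^1,\qquad F(0)=0,\qquad G(\zeta)=\zeta+O(1). \tag{2}
$$
Thus $w$ is the seam of the product $RP=[F\circ r_+,G\circ p_-]$. If $r$ and $p$ depend smoothly on a parameter, so do $F$ and $G$, up to the boundary. These classical facts underlie the smooth semigroup structure of $\Gamma$; see [AB] and [HT1, §§2–3].

### The representation

Fix $(h,c)\in\mathbb C^2$. As in [N1], $L_n$ corresponds to $z^{n+1}\partial_z$. The highest weight vector $v\in L(h,c)$ and its coordinate functional $v^*$ satisfy
$$
L_0v=hv,\quad v^*L_0=hv^*,\qquad L_{-n}v=0,\quad v^*L_n=0\quad(n>0). \tag{3}
$$

As usual, we work on the space $E$ of smooth vectors in the completed module. It is a locally convex space lying between $L(h,c)$ and the product of its weight spaces. The module $L(h,c)$ is dense in $E$, and the projections to the weight spaces are continuous.

A smooth complex vector field $X=\sum x_nz^{n+1}$ acts on $E$ by $T(X)=\sum x_nL_n$. With $[X,Y]=XY'-X'Y$, the Virasoro relations read
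$$
[T(X),T(Y)]=T([X,Y])+\frac c{12}\oint XY'''. \tag{4}
$$

To say that $N$ is a *holomorphic projective representation of $\overline\Gamma$ integrating $L(h,c)$* means the following.

* **Projective.** Each $N(A)$ is a nonzero continuous operator on $E$, defined up to a nonzero scalar, and $N(A)N(B)\in\mathbb C^\times N(AB)$.
* **Integrating.** For a smooth path of diffeomorphisms with $\gamma_0=\mathrm{id}$, the scalars can be chosen so that $N(\gamma_t)u=u-tT(\dot\gamma_0)u+o(t)$ for $u\in E$.
* **Holomorphic.** Locally on $\Gamma$, the scalars can be chosen so that $N([a,b])u$ is holomorphic in $(a,b)$. We use only that it is differentiable along smooth paths, with derivative complex-linear in $(\dot a,\dot b)$.

The existence of $N$ is the premise of Neretin's theorem; see [N2], and [HT2, Theorem A] for a detailed construction in the unitary case. Our proof applies to any such $N$.

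Normalize the operators by $v^*N(A)v=1$. This is always possible, as Section 5 shows. The canonical cocycle is then
$$
\varkappa(R,P)=v^*N(R)N(P)v .
$$

> **Theorem (Neretin).** Let $(h,c)\in\mathbb C^2$. Let $R=[r_+,r]$ and $P=[p,p_-]$ be elements of $\overline\Gamma$ in standard form, with seam $w$. Then
> $$\varkappa(R,P)=\exp(h\lambda+c\mu),$$
> where
> $$\lambda=\Big\{\log\frac wz,\ \log\frac rp\Big\},\qquad \mu=\frac1{24}\Big\{\log w',\ \log\frac{p'}{r'}\Big\}. \tag{5}$$

The four functions under the logarithms have winding number zero. Since the bracket kills constants, (5) depends neither on the branches nor on the scaling of $r$, $p$, $w$.

### Comparison with the printed formulas

In [N1], the maps $r$ and $p$ are completed to diffeomorphisms $\gamma_r=[r^+,r]$ and $\gamma_p=[p,p^-]$, with product $\gamma_r\gamma_p=[q_+,q_-]$. Hence $q_+=F\circ r^+$ and $q_-=G\circ p^-$, so that
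$$
\frac{q_+}{r^+}\circ\gamma_r=\frac wr,\quad
\frac{q_-}{p^-}=\frac wp\circ\gamma_p,\quad
\frac{q_+'}{(r^+)'}\circ\gamma_r=\frac{w'}{r'},\quad
\frac{q_-'}{(p^-)'}=\frac{w'}{p'}\circ\gamma_p .
$$
After the change of variable $\gamma_p$ in their second terms, the two integrals of [N1] become
$$
\int_{S^1}\Big(\log\frac rz\,d\log\frac wr-\log\frac pz\,d\log\frac wp\Big),\qquad
\frac1{24}\int_{S^1}\Big(\log p'\,d\log\frac{w'}{p'}-\log r'\,d\log\frac{w'}{r'}\Big).
$$
By skew-symmetry these equal $-2\pi i\lambda$ and $-2\pi i\mu$. So (5) is Neretin's formula, with the normalizing factor $-1/(2\pi i)$ that is omitted in print.

This factor is necessary. For $p=z/(1-sz)$ and $r=z-\bar s$ with $|s|<1$, the theorem gives the familiar $\mathrm{SU}(1,1)$ value $(1-|s|^2)^{-2h}$.

We have also fixed two conventions that vary within [N1]. The sign of the central term in (4) is that of its boson realization. We attach $a^{-1}\circ b$ to $[a,b]$, rather than the inverse, so that gluing is composition.

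## 3. The Ward identity

This section does not use the normalization of $N$.

**Lemma 1.** *Along a smooth path $[a,b]$ in $\Gamma$, the operator $N=N([a,b])$ satisfies*
$$
\dot N\equiv T(\dot a/a')\,N-N\,T(\dot b/b')\pmod{\mathbb CN}.
$$

*Proof.* Let $\gamma_t$ be the flow of a real vector field on the circle. For the paths $[a\circ\gamma_t,b]$ and $[a,b\circ\gamma_t]$, the claim follows from (1) and the first two properties of $N$. The velocities of these paths span all pairs $(\dot a,\dot b)$ over $\mathbb C$, and both sides are complex-linear in $(\dot a,\dot b)$. ∎

For a vector field $V$ along a curve $f$, put
$$
V_f=\frac{V\circ f}{f'},\qquad T_f(V)=T(V_f)-\frac c{12}\oint V_f\,Sf .
$$

**Lemma 2.** *Let $[a,b]\in\Gamma$ and $N=N([a,b])$. If $V$ is holomorphic on the annulus between $a$ and $b$, then*
$$T_a(V)\,N=N\,T_b(V).$$

*Proof.* For small $t$, the map $\zeta+tV(\zeta)$ is univalent on the annulus. So the path $[a+tV\circ a,\ b+tV\circ b]$ is constant in $\Gamma$. By Lemma 1,
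$$
T_a(V)N=N\big(T_b(V)+\ell(V)\big)
$$
for some linear functional $\ell$. Applying this twice gives
$$
[T_a(V),T_a(W)]\,N=N\,[T_b(V),T_b(W)]. \tag{6}
$$

Let $f$ be $a$ or $b$, and put $X=V_f$, $Y=W_f$. The linearized chain rule for the Schwarzian is
$$
Y'''+2(Sf)Y'+(Sf)'Y=(W'''\circ f)f'^2;
$$
both sides are the derivative of $S(f+tf'Y)$ at $t=0$. Multiplying by $X$ and integrating by parts gives $\oint XY'''=\oint_fVW'''-\oint[X,Y]\,Sf$. Hence (4) becomes
$$
[T_f(V),T_f(W)]=T_f([V,W])+\frac c{12}\oint_fVW''' .
$$

By Cauchy's theorem, the last integral is the same for $f=a$ and $f=b$. So (6) says that $\ell([V,W])=0$. Since $2V=[1,\zeta V]-[\zeta,V]$, we get $\ell=0$. ∎

## 4. Proof of the theorem

First let $R,P\in\Gamma$. Put $\Phi=v^*N(R)$ and $\Psi=N(P)v$, so that $\varkappa=\Phi\Psi$.

Let $V$ be holomorphic inside $r$, with $V(0)=0$. Let $W$ be holomorphic outside $p$, with $W=O(\zeta)$ at infinity. Then
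$$
\Phi\,T_r(V)=hV'(0)\,\Phi,\qquad T_p(W)\Psi=hW'(\infty)\,\Psi. \tag{7}
$$
Indeed, Lemma 2 gives $T_p(W)\Psi=N(P)T_{p_-}(W)v$. On $D_-$ we have $W_{p_-}=W'(\infty)z+O(1)$ and $Sp_-=O(z^{-4})$. So the Schwarzian term vanishes and (3) applies. The first identity follows in the same way, because $V_{r_+}=V'(0)z+O(z^2)$ and $Sr_+$ are holomorphic on $D_+$.

**Step 1. Deform $p$ to the identity.** Scale so that $p'(0)=1$, and put
$$
P_t=\Big[\frac{p(tz)}t,\ \frac{p_-(z)}{\max(t,\varepsilon)}\Big],\qquad 0\le t\le1 .
$$
Here $\varepsilon>0$ is small. The images of $D_+$ and $D_-$ are clearly disjoint for $t\ge\varepsilon$. They are disjoint for $t\le\varepsilon$ because $p(tz)/t$ is uniformly bounded. So $P_t$ is a piecewise smooth path in $\Gamma$ ending at $P$. We keep $R$ fixed and write $P_t=[p,p_-]$, suppressing $t$.

At $t=0$ we have $p(z)=z$. Then (7) with $W=\zeta$ gives $L_0\Psi=h\Psi$, so $\Psi=v$ and $\varkappa=1$. Also $w=r/r'(\infty)$, so $\lambda=\mu=0$ by skew-symmetry. It therefore suffices to prove
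$$
\dot\varkappa=(h\dot\lambda+c\dot\mu)\,\varkappa. \tag{8}
$$

**Step 2. The derivative of $\varkappa$.** Let $X=\dot p/p'$. It is holomorphic on $D_+$ and is $O(z^2)$ at $0$. By (3), $T(\dot p_-/p_-')v\in\mathbb Cv$. So Lemma 1 gives $\dot\Psi=T(X)\Psi+k\Psi$ for a scalar $k$. Applying $v^*$ shows that $k=0$.

Now differentiate the welding equation (2) and divide by $w'$. With $V=\dot F/F'$ and $W=\dot G/G'$, we obtain
$$
X=Y-Z,\qquad\text{where}\quad Y=\frac{\dot w}{w'}=V_r,\qquad Z=W_p .
$$
Here $V(0)=0$ and $W$ is bounded, so (7) applies to both terms:
$$
\dot\varkappa=\Phi\,T(Y)\Psi-\Phi\,T(Z)\Psi
=\Big(hV'(0)+\frac c{12}\oint(Y\,Sr-Z\,Sp)\Big)\varkappa. \tag{9}
$$

**Step 3. The derivative of $\lambda$.** Write $\dfrac wz=\dfrac{F(r)}r\cdot\dfrac rz=\dfrac{G(p)}p\cdot\dfrac pz$. Cauchy's formula gives, modulo $2\pi i\mathbb Z$,
$$
\oint\frac{r'}r\log\frac wz=\log\big(F'(0)\,r'(\infty)\big),\qquad
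\oint\frac{p'}p\log\frac wz=\log\big(G'(\infty)\,p'(0)\big)=0 .
$$
The difference of these two integrals is $\lambda$. Hence
$$
\dot\lambda=\dot F'(0)/F'(0)=V'(0). \tag{10}
$$

**Step 4. The derivative of $\mu$.** Put $\alpha=r''/r'$, $\beta=p''/p'$ and $\omega=w''/w'$. The $t$-derivatives of $\log w'$ and $\log p'$ are $Y'+Y\omega$ and $X'+X\beta$. Therefore
$$
24\dot\mu=\oint(Y'+Y\omega)(\beta-\alpha)-\oint(X'+X\beta)\,\omega .
$$
Integrate by parts, add $\oint X\beta'$ (which is zero by Cauchy's theorem), and substitute $X=Y-Z$:
$$
24\dot\mu=\oint Y(\omega'+\alpha'-\omega\alpha)-\oint Z(\omega'+\beta'-\omega\beta).
$$

Since $w=F\circ r$, the chain rule gives $\omega=\alpha+\big((F''/F')\circ r\big)r'$. Differentiating once more,
$$
\omega'+\alpha'-\omega\alpha=2\,Sr+\big((F''/F')'\circ r\big)\,r'^2 .
$$
The last term contributes $\oint_rV\,(F''/F')'$, which is zero by Cauchy's theorem. The same computation applies to $w=G\circ p$. There the extra term $\oint_pW\,(G''/G')'$ vanishes because its integrand is $O(\zeta^{-4})$ at infinity. Thus
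$$
\dot\mu=\frac1{12}\oint(Y\,Sr-Z\,Sp). \tag{11}
$$

Equations (9), (10) and (11) give (8). This proves the theorem on $\Gamma$.

**Step 5. Diffeomorphisms.** Let $C=[z,2z]$. By Lemma 2 with $V=\zeta$, the operator $N(C)$ commutes with $L_0$. Hence $N(C)v=v$ and $v^*N(C)=v^*$.

For any $R,P\in\overline\Gamma$ it follows that $N(PC)v=N(P)v$ and $v^*N(CR)=v^*N(R)$, since in each case the two sides are proportional and equally normalized. So $\varkappa(R,P)=\varkappa(CR,PC)$. The elements
$$
CR=[r_+(z/2),\,r(z)],\qquad PC=[p(z),\,p_-(2z)]
$$
lie in $\Gamma$ and have the same $r$ and $p$ as before. The theorem follows. ∎

## 5. The normalization is always possible

The definition of $\varkappa$ presupposes that $v^*N(A)v\ne0$. For completeness, we deduce this from Lemma 2.

Let $[a,b]\in\Gamma$ be in standard form, put $N=N([a,b])$, and let $n>0$. Then:

* $T_a(\zeta^{n+1})$ involves only the $L_k$ with $k\ge n$;
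* $T_b(\zeta^{n+1})$ equals $b'(\infty)^nL_n$ plus a scalar and terms $L_k$ with $k<n$.

Take homogeneous elements $u\in L(h,c)$ and $u^*$ in the graded dual. Lemma 2 expresses $u^*NL_nu$ as a finite linear combination of matrix coefficients of $N$ of smaller total level. The field $\zeta^{1-n}$ does the same for $u^*L_{-n}Nu$.

By irreducibility, $v$ generates $L(h,c)$ and $v^*$ generates its graded dual. By induction, $v^*Nv=0$ would force every matrix coefficient to vanish. Then $N=0$, which is impossible.

Finally, for a diffeomorphism $\gamma$ we have $v^*N(\gamma)v=v^*N(\gamma)N(C)v\ne0$, because $\gamma C\in\Gamma$.
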